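\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\providecommand{\B}{\mathcal{B}}
\providecommand{\C}{\mathcal{C}}
\providecommand{\F}{\mathcal{F}}

\begin{document}

\title[Special views and counting time]{Special views and the counting time of undirected anonymous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the number of rounds in which the $n$ agents of an undirected anonymous dynamic network can count themselves, when they know that $\ell$ of them are leaders. Viglietta asked how this number depends on $\ell$. The known lower and upper bounds were about $2n-\ell$ and $2n$.

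We determine it within an additive constant for all $n$ and $\ell$, and neither bound is sharp. If $n-\ell\ge\log_2\ell$, it equals $2n-\frac12\ell-\frac12\log_2\ell+O(1)$, so that a leader saves half a round. We also obtain the optimal time for counting without termination and for computing the multiset of inputs. The proofs count special views, which are the analogues of the special balls of a colored tree.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a set of $n$ agents which communicate in synchronous rounds. In each round an adversary chooses a connected undirected multigraph on $V$, and every agent broadcasts a message to its neighbors. The agents have no names and run the same deterministic algorithm. Some of them are marked as leaders, and the number $\ell\geq1$ of leaders is known to all.

By \emph{counting} we mean that every agent outputs $n$. An algorithm \emph{terminates} if every agent commits to its output, and it \emph{stabilizes} if the outputs are correct from some round on. In this article, we find the optimal number of rounds as a function of $n$ and $\ell$.

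Kowalski and Mosteiro showed that counting with $\ell$ leaders takes polynomial time \cite{KM}. Di Luna and Viglietta gave terminating algorithms running in $3n-2$ rounds for one leader \cite{DV1} and in about $(\ell^2+\ell+1)n$ rounds in general, with a lower bound of $2n-\ell-3$ rounds \cite{DV2}. For stabilization their bounds are $2n-2$ and $2n-\ell-5$. Viglietta then asked how the optimal termination time in undirected networks scales with $\ell$, and called it a major open question whether more leaders can help \cite[Open Problem 4]{V}.

The closest work is the recent paper \cite{DV3}, which solves the corresponding problem for \emph{directed} networks. There the optimal time is $2n-1$ for $\ell=1$ and $2n-2$ for $2\le\ell<n$, so leaders beyond the second are of no use. These upper bounds hold for undirected networks as well, but the new lower bound is for the directed model. To our knowledge, the undirected problem has remained open between $2n-\ell-3$ and $2n-2$.

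Our method comes from subword complexity. Kim and Lim \cite{KL} call a colored ball in a tree \emph{special} if it extends in two ways to a ball of the next radius. Extending the theorem of Morse and Hedlund \cite{MH}, they show that a radius without special balls forces a finite edge-indexed quotient. A non-periodic coloring must therefore spend a special ball at every radius, and the Sturmian colorings spend exactly one.

We apply this idea to two networks at once. The role of a colored ball is played by the view of an agent, and we give a view the weight $(a,b)$ if it occurs $a$ times in one network and $b$ times in the other. As long as the networks cannot be told apart, the special views of each round must cover the whole range of slopes $b/a$. The leaders start at slope $1$. Once there are slopes on both sides of $1$, a round either spends two special views or decreases the sum of the numbers $\min(a,b)$. This is why a leader is worth half a round.

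The tree formed by the views is the history tree of \cite{DV1}, and the double counting of links used in Lemma~\ref{lem:special} is taken from there. The potential function and the extremal networks of Section~\ref{sec:3} are the new ingredients. Put
$$
\Lambda(n,\ell)=2n-\frac12\,\min_{0\le H\le n-\ell}\Big(\ell+H+\frac{\ell}{2^{H+1}-1}\Big),
$$
where $H$ runs over integers.

\begin{thmx}
Consider undirected anonymous dynamic networks with a known number $\ell\ge1$ of leaders and an unknown number $n\geq \ell$ of agents.
\begin{enumerate}
\item There is a counting algorithm which terminates in $\lceil\Lambda(n,\ell)\rceil$ rounds. Every terminating counting algorithm takes more than $\Lambda(n,\ell)-5$ rounds on some network with $n$ agents.
\item There is a counting algorithm which, for $n>\ell$, stabilizes in $\lceil\Lambda(n-1,\ell)\rceil$ rounds. Every stabilizing counting algorithm takes more than $\Lambda(n-1,\ell)-5$ rounds on some network with $n-1$ or $n$ agents.
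\item If the agents carry inputs, the multiset of inputs can be computed with termination in $\max\{\lceil\Lambda(n,\ell)\rceil,\lfloor 3(n-1)/2\rfloor\}$ rounds. Every terminating algorithm for this task takes more than $\max\{\Lambda(n,\ell),3n/2\}-5$ rounds on some network with $n$ agents.
\end{enumerate}
\end{thmx}

If $n-\ell\ge\log_2\ell$, then
$$\Lambda(n,\ell)=2n-\tfrac12\ell-\tfrac12\log_2\ell+O(1).$$
If instead $n-\ell=0,1,2,3,\dots$ is fixed and $n\to\infty$, then $\Lambda(n,\ell)/n$ tends to $1,\frac43,\frac{10}7,\frac{22}{15},\dots$ respectively. The upper bound in (1) is smaller than $2n-2$ for every $\ell\ge4$.

As in \cite{DV1,DV2,V}, parallel links and loops are allowed, and the size of messages is not restricted. Our lower bounds use parallel links and loops, and our algorithms use exhaustive search in their local computation. We do not know whether either can be avoided.

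\section{Special views of a pair of networks}\label{sec:2}

A \emph{network} on a finite set $V$ consists of an input $\phi(x)$ for each $x\in V$ and a sequence of symmetric functions $G_t:V\times V\to\mathbb Z_{\ge0}$, $t\ge1$, each defining a connected multigraph. The input of an agent tells, among other things, whether it is a leader. In round $t$, the agent $x$ receives $G_t(x,y)$ copies of the message of $y$ for every $y$, all in one unordered multiset.

\subsection{Views and equivalent networks}

\begin{definition}
The \emph{view} of $x$ at time $0$ is $B_0(x)=\phi(x)$. The view $B_t(x)$ is the pair formed by $B_{t-1}(x)$ and the multiset which contains $G_t(x,y)$ copies of $B_{t-1}(y)$ for every $y\in V$.

Two networks are \emph{$T$-equivalent} if an agent of the first and an agent of the second have the same view at time $T$.
\end{definition}

If $G_t$ does not depend on $t$, then $B_t(x)$ encodes the $t$-ball around $x$ in the universal covering tree colored by $\phi$. Note that $T$-equivalent networks are $t$-equivalent for all $t\le T$.

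By induction on $t$, the state of $x$ after round $t$ of any algorithm is a function of $B_t(x)$. Conversely, the agents can compute their views by broadcasting them. Thus both our upper and our lower bounds are statements about $T$-equivalence. The following lemma makes the upper bounds effective.

\begin{lemma}\label{lem:finite}
Given a view at time $t$ and an integer $m$, a finite search decides whether the view occurs in a network with $m$ agents and $\ell$ leaders, and finds such a network if there is one.
\end{lemma}

\begin{proof}
Suppose that the view is $B_t(x)$ in such a network. Call $(y,s)$ relevant if $B_s(y)$ is used in the recursive definition of $B_t(x)$. If $(y,s)$ or $(z,s)$ is relevant, then $G_s(y,z)$ is at most the size of a multiset occurring in the view. Otherwise we may replace $G_s(y,z)$ by $\min\{G_s(y,z),1\}$ without affecting the view or the connectedness. The input of $y$ appears in the view if $(y,0)$ is relevant, and otherwise it only matters whether $y$ is a leader. Hence finitely many candidates suffice.
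\end{proof}

\subsection{Weights and special views}

Let us fix two $T$-equivalent networks $N$ and $N'$. Denote by $\B(t)$ the set of views at time $t$ which occur in at least one of them.

\begin{definition}
The \emph{weight} of $B\in\B(t)$ is the vector $v(B)=(a,b)$, where $a$ and $b$ are the numbers of agents with view $B$ in $N$ and in $N'$. Its \emph{slope} is $b/a\in[0,\infty]$. A vector or a view is \emph{light}, \emph{balanced} or \emph{heavy} if $b<a$, $b=a$ or $b>a$, respectively.

A view $B_{t}(x)$ is an \emph{extension} of $B_{t-1}(x)$. A view is \emph{special} if it has at least two extensions.
\end{definition}

The weight of a view is the sum of the weights of its extensions. In particular, every view has an extension whose slope is at least its own, and an extension whose slope is at most its own.

\begin{lemma}\label{lem:special}
Let $1\le t\le T$ and let $I$ be an interval of the form $[\theta,\infty]$ or $(\theta,\infty]$. Suppose that $\B(t)$ contains a view with slope in $I$ and a view with slope outside $I$. Then some special view in $\B(t-1)$ has an extension of each kind.
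\end{lemma}

\begin{proof}
Suppose not. Call $A\in\B(t-1)$ upper if all its extensions have slope in $I$, and lower if none has. Then every view in $\B(t-1)$ is upper or lower, and both cases occur.

Let $A\ne B$ be views in $\B(t-1)$. Let $E$ and $E'$ be the numbers of links in round $t$, in $N$ and in $N'$, between agents with view $A$ and agents with view $B$. An extension $A_i$ of $A$ records the number $c_i$ of copies of $B$ received. Counting the links from both ends, we get
$$(E,E')=\sum_i c_i\,v(A_i)=\sum_j c'_j\,v(B_j),$$
where the $B_j$ are the extensions of $B$ and $c_i,c'_j\geq 0$. Both $I$ and its complement are intervals. So if $(E,E')\neq(0,0)$, its slope lies in $I$ if and only if $A$ is upper, and also if and only if $B$ is upper.

Since $G_t$ is connected, the views of $N$ at time $t-1$ are all upper or all lower, and the same holds for $N'$. The two networks have a common view at time $t-1$, so only one case occurs, a contradiction.
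\end{proof}

We will count special views by means of the next lemma. For a function $w$ on $[0,\infty]$, we write $w(v)$ for its value at the slope of $v$.

\begin{lemma}\label{lem:potential}
Let $1\le t\le T$. Let $\C\subset\mathbb Z_{\ge0}^2\setminus\{0\}$ be closed under addition and contain the weights of $\B(t)$. Let $w$ be non-decreasing, and let $\psi:\C\to\mathbb R$ satisfy
\begin{equation}\label{eq:split}
\psi(v_1+v_2)-\psi(v_1)-\psi(v_2)\ge|w(v_1)-w(v_2)|\qquad(v_1,v_2\in\C).
\end{equation}
Then
$$\sum_{A\in\B(t-1)}\psi(v(A))-\sum_{B\in\B(t)}\psi(v(B))\ \ge\ \max_{B\in\B(t)}w(v(B))-\min_{B\in\B(t)}w(v(B)).$$
\end{lemma}

\begin{proof}
We claim that $\psi(v_1+\dots+v_p)-\sum_i\psi(v_i)$ is at least the length of the smallest interval containing $w(v_1),\dots,w(v_p)$. Indeed, $w(v_2+\dots+v_p)$ lies in the smallest interval containing $w(v_2),\dots,w(v_p)$, so the claim follows from \eqref{eq:split} by induction.

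For $A\in\B(t-1)$, let $J_A$ be this interval for the extensions of $A$. If $c$ lies strictly between the minimum and the maximum in the statement, Lemma~\ref{lem:special} with $I=\{w\ge c\}$ shows that $c\in J_A$ for some $A$. Hence the lengths of the $J_A$ add up to at least the right-hand side.
\end{proof}

Here is the simplest application, which already shows the factor $1/2$.

\begin{proposition}\label{prop:equal}
If $N$ and $N'$ both have $n$ agents but have different multisets of inputs, then $T\le(3n-5)/2$.
\end{proposition}

\begin{proof}
The set $\B(0)$ contains a light view and a heavy view, and hence so does every $\B(t)$. Let $w$ be $0,1,2$ on light, balanced and heavy vectors. Let $\psi(a,b)=3\min(a,b)$ for $a\ne b$ and $\psi(a,a)=3a-1$.

If one of $v_1,v_2$ is light and the other is heavy, then the smaller coordinate of $v_1+v_2$ exceeds the sum of the smaller coordinates of $v_1$ and $v_2$. So the left-hand side of \eqref{eq:split} is at least $2$. Otherwise it is $1$ if $v_1$ or $v_2$ is balanced, and $0$ if neither is. Thus \eqref{eq:split} holds, and the sum of $\psi$ over $\B(t)$ drops by at least $2$ in each round. It is at most $3(n-1)$ at time $0$. It is at least $2$ at time $T$, because there is a common view.
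\end{proof}

\subsection{Splitting schemes}

Let us now prove a converse to Lemma~\ref{lem:special}, which lets us construct networks from vectors alone. Let $\F$ be a finite family of non-zero vectors in $\mathbb Z^2_{\ge0}$. To \emph{split} a member is to replace it by non-zero vectors of $\mathbb Z^2_{\ge0}$ whose sum it is. The \emph{cone} of the splitting is the convex cone spanned by these vectors.

\begin{definition}
A \emph{single move} splits one member of $\F$, in such a way that the cone contains all other members. A \emph{double move} splits two members, in such a way that both cones contain $(1,1)$ and every other member lies in one of the cones. In both cases the members which are split must have positive coordinates.

A \emph{scheme} of length $T$ is a sequence $\F_0,\dots,\F_T$ in which each family arises from the previous one by a move, and $\F_T$ has a member with positive coordinates.
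\end{definition}

\begin{lemma}\label{lem:scheme}
Take a scheme of length $T$, and attach an input to each member of $\F_0$. Then there are $T$-equivalent networks $N$ and $N'$ in which each member $(a,b)$ of $\F_0$ accounts for $a$ agents of $N$ and $b$ agents of $N'$ with its input, and there are no other agents.
\end{lemma}

\begin{proof}
For each $t$, divide the agents of both networks into blocks indexed by $\F_t$. The block of $(a,b)$ has $a$ agents in $N$ and $b$ agents in $N'$, and the blocks are subdivided as the vectors are split. We define round $t$ in each network as follows.

First, join the agents of each block of time $t-1$ by a cycle. A cycle on two agents is a double link, and a cycle on one agent $x$ means $G_t(x,x)=2$.

Next, let $y$ be a member which is not split. Choose a member $x$ which is split into $x_1,\dots,x_p$ and whose cone contains $y$. There are integers $c\ge1$ and $c_i\ge0$ with $cy=\sum_i c_ix_i$. Between the blocks of $x$ and $y$, put a bipartite multigraph with degree $c$ on the block of $y$ and degree $c_i$ on the block of $x_i$. It exists in each network, since the degree sums on the two sides agree. For a double move, join the two split blocks in the same way, using a positive multiple of $(1,1)$ which is a non-negative integer combination on both sides.

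The split blocks meet both networks, so both multigraphs are connected. The number of links from an agent to a given block of time $t-1$ depends only on the block of this agent at time $t$. By induction, agents in the same block at time $t$ have the same view. Finally, some block of time $T$ meets both networks. The rounds after $T$ are arbitrary.
\end{proof}

Put $\mu(\F)=\sum_{(a,b)\in\F}\min(a,b)$. A \emph{closing move} splits a member $(a,b)$ with $a,b\ge1$ into $(1,0)$, $(0,1)$ and $(a-1,b-1)$, omitting the last vector if it is zero. Its cone is the whole quadrant, so it is always a single move, and it lowers $\mu$ by one. Thus a scheme ending at $\F$ can be prolonged by $\mu(\F)-1$ closing moves.

\begin{example}\label{ex:old}
Let $k=n-\ell$. Start from $(\ell,\ell)$ for the leaders and $(k,k+1)$ for the other agents. Split $(1,1)$ off the heavy vector $k$ times, and then make $n-1$ closing moves. We obtain networks with $n$ and $n+1$ agents which are $(2n-\ell-1)$-equivalent. This recovers the order of the lower bound in \cite{DV2}.
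\end{example}

\begin{proposition}\label{prop:equal-lower}
Let $n\ge3$ and $1\le\ell\le n$. There are $T$-equivalent networks with $n$ agents and $\ell$ leaders each, with different multisets of inputs, and with $T\ge 3n/2-4$.
\end{proposition}

\begin{proof}
Let $p\ge q$ be the numbers of leaders and of non-leaders, in some order, and let $x=\lfloor(p-1)/2\rfloor$. Represent the larger group by $(x,x+1)$ and $(x+1,x)$, carrying different inputs, and by an additional $(1,1)$ if $p$ is even. If $q\geq1$, let $y=\lfloor(q-1)/2\rfloor$, and represent the smaller group by $(2y+1,2y+1)$, and by an additional $(1,1)$ if $q$ is even. Then $\mu=n-1$.

To lower a pair $(i,i+1),(i+1,i)$ means to split $(1,1)$ off both vectors. If $q=0$, lower the given pair $x$ times. If $q\ge1$, lower it $x-y$ times, split $(2y+1,2y+1)$ into $(y,y+1)$ and $(y+1,y)$, and lower the two pairs alternately $2y$ times in all. Finish with closing moves. There are at least $(n-4)/2$ double moves and exactly $n-2$ single moves.
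\end{proof}

\begin{remark}
For $q=0$ the scheme has length $\lfloor(3n-5)/2\rfloor$, which meets Proposition~\ref{prop:equal}. So if $n\geq 3$ is known and there are no leaders, the multiset of inputs takes exactly $\lfloor3(n-1)/2\rfloor$ rounds. The bound noted for this case in \cite{V} is $2n-2$.
\end{remark}

\section{Networks of different sizes}\label{sec:3}

In this section, we find how long two networks with $\ell$ leaders and different sizes can remain equivalent, and we deduce the theorem of the introduction.

\subsection{The upper bound}

For a heavy vector $(a,b)$, let us call $e=b-a$ its \emph{excess} and $a/e$ its \emph{rank}. A smaller rank means a larger slope. We need a refinement of the function in Proposition~\ref{prop:equal} which takes the least rank into account.

Fix integers $0\le h<H$, and put
$$K=2^H-1,\qquad r=2^h-1,\qquad\text{so that } K\ge2r+1 .$$
Let $\C_h$ be the set of non-zero $(a,b)\in\mathbb Z_{\ge0}^2$ such that $u:=a-h(b-a)\ge0$. It consists of the light vectors, the balanced vectors and the heavy vectors of rank at least $h$. For a heavy vector in $\C_h$, put $\sigma=\min(e-1,a)$ and
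$$g'=re+(r+1)u+(2r+1)\sigma,\qquad g''=(4r+2)e-(r+1),\qquad g=\min(g',g'').$$
Define $\psi_h:\C_h\to\mathbb Z_{\ge0}$ by
$$
\psi_h(a,b)=(3K+1)\min(a,b)+
\begin{cases}
0&\text{if } b<a,\\
-K&\text{if } a=b=1,\\
-K+r&\text{if } a=b\ge2,\\
g&\text{if } b>a.
\end{cases}
$$
Call a heavy vector \emph{steep} if its rank is less than $h+1$, and \emph{flat} otherwise. Let $w_h$ take the values
$$0,\qquad K-r,\qquad 2(K-r),\qquad 2K+1$$
on light, balanced, flat and steep vectors, respectively. It is a non-decreasing function of the slope.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item The functions $\psi_h$ and $w_h$ satisfy \eqref{eq:split} on $\C_h$.
\item If $h\ge1$, then $\psi_{h-1}\le\psi_h$ on $\C_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a heavy vector $v$, let $\varepsilon(v)=w_h(v)-2(K-r)$. This is $2r+1$ if $v$ is steep and $0$ if $v$ is flat. A steep vector has $u\le e-1$, so that $g'\le(4r+2)e-(3r+2)$. Hence every heavy $v\in\C_h$ satisfies
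\begin{equation}\label{eq:g}
g(v)\le g''(v)-\varepsilon(v).
\end{equation}

Let $v=v_1+v_2$, where the slope of $v_1$ is at most that of $v_2$, and let $D=\psi_h(v)-\psi_h(v_1)-\psi_h(v_2)$. We must show that $D\ge w_h(v_2)-w_h(v_1)$. Quantities with a subscript refer to $v_1$ or $v_2$, and those without refer to $v$.

\smallskip
\noindent\emph{Case 1: $v_2$ is not heavy.} If both vectors are light, then $D=0$. If $v_2$ is balanced, then $D\ge K-r$.

\smallskip
\noindent\emph{Case 2: $v_2$ is heavy and $v$ is not.} Then $v_1$ is light, and $\min(a,b)=b_1+a_2+e_2$. We have $\psi_h(v)\ge(3K+1)\min(a,b)-(K-r)$. This includes $v=(1,1)$, for then $(0,1)\in\C_h$ and so $r=0$. By \eqref{eq:g},
$$D\ge(3K-4r-1)e_2-(K-r)+(r+1)+\varepsilon(v_2)\ge2(K-r)+\varepsilon(v_2)=w_h(v_2).$$

\smallskip
\noindent\emph{Case 3: $v$ is heavy and $g(v)=g''(v)$.} We apply \eqref{eq:g} to the heavy summands. If $v_1$ is light and $\delta=a_1-b_1$, then $e_2=e+\delta$. Since $K\ge2r+1$,
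$$D\ge(3K-4r-1)\delta+\varepsilon(v_2)\ge2(K-r)+\varepsilon(v_2).$$
If $v_1$ is balanced, then $e_2=e$ and $D\ge K-r+\varepsilon(v_2)$. If $v_1$ is heavy, then $D\ge r+1+\varepsilon(v_2)$. Each of these bounds suffices.

\smallskip
\noindent\emph{Case 4: $v$ is heavy and $g(v)=g'(v)$.} We apply $g\le g'$ to the heavy summands. If $v_1$ is light and $\delta=a_1-b_1$, then $e_2=e+\delta$, $u_2\le u-\delta$ and $\sigma_2\le\sigma+\delta$. Thus $g'(v_2)\le g'(v)+2r\delta$, and
$$D\ge(3K+1-2r)\delta\ge2K+1.$$
If $v_1=(s,s)$, then $e_2=e$, $u_2=u-s$ and $\sigma_2\le\sigma$. Both for $s=1$ and for $s\ge2$ we get
$$D\ge K+r+1=(2K+1)-w_h(v_1).$$
If $v_1$ is heavy, then $e$ and $u$ are additive and $\sigma_1+\sigma_2\le\sigma$, so $D\ge0$. This suffices unless $v_1$ is flat and $v_2$ is steep. In that case $a_1\ge e_1$, so $\sigma_1\le a_1-1$ and $\sigma_1+\sigma_2\le\min(e-2,a-1)=\sigma-1$. Hence $D\ge2r+1$, as required.

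\smallskip
(2) The value of $\psi_h$ on a balanced vector and the value of $g''$ are non-decreasing in $r$. On passing from $h$ to $h-1$, the number $r$ becomes $(r-1)/2$ and $u$ becomes $u+e$. So $g'$ becomes $re+\frac{r+1}2u+r\sigma\le g'$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $N$ and $N'$ be $T$-equivalent networks with $\ell\ge1$ leaders each, and with $n<n'$ agents. Then $T<\Lambda(n,\ell)$.
\end{theorem}

\begin{proof}
We may erase all information in the inputs except for the mark of the leaders. Let $k=n-\ell$. Then $\B(0)$ consists of a balanced view of weight $(\ell,\ell)$ and a heavy view of weight $(k,n'-\ell)$. Every $\B(t)$ therefore contains a heavy view and a view which is not heavy. The least rank $\rho_t$ of a heavy view in $\B(t)$ is non-increasing in $t$.

Let $t_0\le T$ be the last time at which there is no light view. There is no light view at earlier times either. Up to time $t_0$, a balanced view has only balanced extensions, and in particular all views of leaders are balanced. By Lemma~\ref{lem:special} with $I=(1,\infty]$, in each round $t\le t_0$ some heavy view has a balanced extension. Thus $\B(t_0)$ contains at least $t_0$ balanced views of non-leaders. Put
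$$H=k-t_0.$$
Then $0\le H\le k$. The first coordinates of the heavy views in $\B(t_0)$ have a sum $S\le H$, and so $\rho_{t_0}\le H$. It is enough to prove that
\begin{equation}\label{eq:goal}
T<2n-\frac12\Big(\ell+H+\frac{\ell}{2^{H+1}-1}\Big).
\end{equation}

Suppose first that $H=0$. Consider the sum of $b$ over the views with $a>0$. At time $t_0$ all these views are balanced, so the sum is $n$. By Lemma~\ref{lem:special} with $I=\{\infty\}$, it decreases in every later round up to $T$, and it is positive at time $T$. Hence $T\le k+n-1<2n-\ell$, which is \eqref{eq:goal}.

From now on let $H\ge1$ and $K=2^H-1$. Put
$$h_t=\min(H-1,\lfloor\rho_t\rfloor),\qquad\Psi_t=\sum_{B\in\B(t)}\psi_{h_t}(v(B)).$$
Let $t_1=t_0$ if $\rho_{t_0}<H$. Otherwise let $t_1\le T$ be the last time with $\rho_{t_1}=H$. We claim that
\begin{equation}\label{eq:start}
\Psi_{t_1}+(2K+1)(t_1-t_0)\le(3K+1)n-Kt_0+(2K+1).
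\end{equation}

Assume that $\rho_{t_0}<H$. Write $h=h_{t_0}$, $r=2^h-1$ and $E=n'-n$. At time $t_0$ the heavy views have total excess $E$, so $hE\le S$. The balanced views of non-leaders contain $k-S$ agents of $N$ and there are at least $t_0$ of them, so at most $H-S$ of them differ from $(1,1)$ in weight. Using $g\le g'$, we get $\Psi_{t_0}\le(3K+1)n-Kt_0+R$, where
$$R=r(H-S)+rE+(r+1)(S-hE)+(2r+1)\sum\sigma$$
and the sum is over the heavy views. If $h=0$, then $R\le2S\le2K$. If $h\ge1$, let $d=H-h\geq 1$. Then $\sum\sigma\le E-1\le d$, and
$$R<2^h(H-hE+3E-2)=2^h\big(d+1+(3-h)(E-1)\big)\le2^h(3d+1)\le2^{H+1}.$$
Since $R$ is an integer, $R\le2K+1$ in both cases. This gives \eqref{eq:start}.

Assume now that $\rho_{t_0}=H$. Since $S\le H$, there is only one heavy view at time $t_0$, and its weight is $(H,H+1)$. So $n'=n+1$, and the other non-leaders form $t_0$ views of weight $(1,1)$. These views are not special before time $t_1$, since they would produce a view of rank $0$. In the rounds $t_0<t\le t_1$, all extensions of a view of rank $H$ have rank $H$. By Lemma~\ref{lem:special} with $I=[1+1/H,\infty]$, some other view also has an extension of rank $H$. Thus $\B(t_1)$ contains at least $t_1-t_0+1$ views of rank $H$.

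We have $h_{t_1}=H-1$ and $2r+1=K$. As $g''\le2Ke$, every view satisfies $\psi_{H-1}\le(3K+1)b$. For weight $(1,1)$ the two sides differ by $K$. For rank $H$ we have $u=e$ and $g'\le K(2e-1)$, so they differ by at least $(K+1)e+K\ge2K+1$. Therefore
$$\Psi_{t_1}\le(3K+1)(n+1)-Kt_0-(2K+1)(t_1-t_0+1),$$
and \eqref{eq:start} follows again.

For $t_1<t\le T$, the set $\B(t)$ contains a light view, and a view which is steep with respect to $h_t$. By Lemmas~\ref{lem:potential} and~\ref{lem:psi},
$$\Psi_{t-1}\ge\sum_{A\in\B(t-1)}\psi_{h_t}(v(A))\ge\Psi_t+2K+1.$$
The common view at time $T$ gives $\Psi_T\ge2K+1$. Together with \eqref{eq:start}, we obtain $(2K+1)(T-t_0)\le(3K+1)n-Kt_0$. Since $n-t_0=\ell+H$, this reads
$$T\le t_0+n+\frac{K(\ell+H)}{2K+1}=2n-\frac{\ell+H}2-\frac{\ell+H}{2(2^{H+1}-1)},$$
which implies \eqref{eq:goal}.
\end{proof}

\subsection{The lower bound}

To improve on Example~\ref{ex:old}, we split the leaders into light and heavy blocks and use these blocks for double moves. The difficulty is that the cones can only grow, so that new blocks must be created in the right order.

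For an integer $s\ge1$, let $j(s)=\lfloor\log_2s\rfloor$ and
$$U(s)=(j(s),\,j(s)+1),\qquad L(s)=(s-j(s),\,s-j(s)-1).$$
Then $U(s)+L(s)=(s,s)$. Let $C(s)$ be the cone spanned by $U(s)$ and $L(s)$. It contains $(1,1)$. Since $j(s)$ and $s-j(s)$ are non-decreasing, we have
\begin{equation}\label{eq:nested}
C(s)\subset C(s')\qquad\text{for }s\ge s'.
\end{equation}

We use two operations, each of which carries a \emph{label}.
\begin{enumerate}
\item[(a)] Split $(s,s)$ into $U(s)$ and $L(s)$. The label is $s$.
\item[(b)] For odd $s\ge3$, let $s'$ be the least odd integer with $s'\ge(s-1)/2$, and let $s''=s-1-s'$. Then $s''$ is odd, $1\le s''\le s'$ and $j(s')=j(s)-1$. Split
$$U(s)=U(s')+(1,1),\qquad L(s)=L(s')+(s'',s'').$$
The label is $s'$.
\end{enumerate}
To \emph{process} a vector $(s,s)$ with $s$ odd means the following. If $s=1$, do nothing. Otherwise apply (a), apply (b) repeatedly to the resulting pair until it becomes $U(1),L(1)$, and process every balanced vector which appears. The number $d(s)$ of operations (b) satisfies $d(1)=0$ and $d(s)=1+d(s')+d(s'')$. Hence
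\begin{equation}\label{eq:d}
d(s)=(s-1)/2.
\end{equation}

\begin{example}
Let $\ell=7$ and $n=9$, and start from $(7,7)$ and $(2,3)$. Processing $(7,7)$ begins with the three moves
\begin{align*}
(7,7)&\to(2,3)+(5,4),\\
(2,3)&\to(1,2)+(1,1)\quad\text{and}\quad(5,4)\to(2,1)+(3,3),\\
(3,3)&\to(1,2)+(2,1).
\end{align*}
Two double moves on the two pairs $(1,2),(2,1)$ follow, and then six closing moves. The length is $11$, whereas Example~\ref{ex:old} gives $10$.
\end{example}

\begin{theorem}\label{thm:lower}
For $1\le\ell\le n$, there are $T$-equivalent networks with $\ell$ leaders each and with $n$ and $n+1$ agents, such that $T>\Lambda(n,\ell)-6$.
\end{theorem}

\begin{proof}
Let $k=n-\ell$, let $H\le k$ attain the minimum in the definition of $\Lambda(n,\ell)$, and let $M=2^{H+1}-1$. If $H\ge3$, comparing $H$ with $H-1$ gives $2^H\ell\ge(2^H-1)M$. Hence $\ell>2^{H+1}-3\ge2^H+H$. Put $s_0=2^H+H$ if $H\ge3$, and $s_0=0$ otherwise.

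Write $\ell-s_0=s_1+\dots+s_Z$, where the $s_i$ are odd, $1\le s_i\le M$ and $Z<\ell/M+2$. For this, take as many terms $M$ as possible, and at most two more terms for the remainder. Let $\F_0$ consist of the non-zero vectors $(s_i,s_i)$, $0\le i\le Z$, for the leaders, and of $(k,k+1)$ for the other agents. Then $\mu(\F_0)=n$.

We begin by splitting $(1,1)$ off the heavy vector $k-H$ times. These are single moves, since all other members are balanced. The heavy vector is now $(H,H+1)=U(M)$.

We next describe a collection of labeled operations, whose order will be fixed afterwards. Process the vectors $(s_i,s_i)$, $1\le i\le Z$. If $H\ge3$, also apply (a) to $(s_0,s_0)$. Together with $U(M)$, this provides two copies of $(H,H+1)$ and the vector $(2^H,2^H-1)$. For $j=H,H-1,\dots,3$, we perform two operations on the two copies of $(j,j+1)$ and the vector $(2^j,2^j-1)$.
\begin{enumerate}
\item[(c)] Split $(1,1)$ off the first copy, and split $(2^{j-1}-1,2^{j-1}-1)$ off the light vector. The label is $2^{j-1}+j$.
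\item[(d)] Split $(1,1)$ off the second copy, and split $(1,1)$ off the light vector. The label is $2^{j-1}+j-1$.
\end{enumerate}
We also process the vector $(2^{j-1}-1,2^{j-1}-1)$ created in (c). Since $j<2^{j-1}$ for $j\ge3$, both labels lie in $[2^{j-1},2^j)$.

In each of the operations (a)--(d), if the label is $s$, then the unbalanced vectors created are $U(s)$ and $L(s)$, and the union of the cones is $C(s)$. All labels are at most $M$. A vector created by an operation with label $s$ is used only by an operation with label at most $s$. So we can carry out all the operations in non-increasing order of their labels. When an operation with label $s$ takes place, every member is balanced, or equals $U(s')$ or $L(s')$ for some $s'\ge s$. By \eqref{eq:nested}, it lies in $C(s)$. All vectors which are split have positive coordinates. Thus (a) is a single move, and (b), (c), (d) are double moves.

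After these operations $\mu\ge1$, since either there were none or a vector $(1,1)$ remains. We finish with closing moves until $\mu=1$. The operations (a) and the closing moves lower $\mu$ by exactly one, and the other moves preserve it. So the length of the scheme is
$$T=(k-H)+(n-1)+X,$$
where $X$ is the number of double moves.

If $H\le2$, then $X=(\ell-Z)/2$ by \eqref{eq:d}. If $H\ge3$, then
$$X=\frac{\ell-s_0-Z}2+2(H-2)+\sum_{j=3}^H(2^{j-2}-1)=\frac{\ell+H-Z}2-4.$$
In both cases
$$T\ge2n-\frac{\ell+H+Z}2-5>\Lambda(n,\ell)-6,$$
and Lemma~\ref{lem:scheme} provides the networks.
\end{proof}

\subsection{Counting algorithms revisited}

It remains to translate these bounds into running times. Note that $\Lambda(n,\ell)$ is increasing in $n$.

\begin{proof}[Proof of the main theorem]
In all three algorithms the agents broadcast their views. Let us say that an integer $m\ge\ell$ is \emph{possible} for an agent if its current view occurs in a network with $m$ agents and $\ell$ leaders. This can be tested by Lemma~\ref{lem:finite}, and the true size $n$ is always possible. By Theorem~\ref{thm:upper}, if $m\ne n$ is possible at time $t$, then
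\begin{equation}\label{eq:possible}
t<\Lambda(\min(m,n),\ell).
\end{equation}

(1) At time $t$, an agent outputs $m$ and stops if $m$ is possible and $\Lambda(m,\ell)\le t$. By \eqref{eq:possible}, this can happen only for $m=n$. So all agents stop together at time $\lceil\Lambda(n,\ell)\rceil$, with the correct output.

Conversely, take the networks of Theorem~\ref{thm:lower}. The two agents with a common view are in the same state at time $T$, and their correct outputs differ. So neither has terminated, and the running time on the network with $n$ agents is at least $T+1>\Lambda(n,\ell)-5$.

(2) Every agent outputs the least possible $m$. If $m<n$ at time $t$, then $t<\Lambda(n-1,\ell)$ by \eqref{eq:possible}. Conversely, apply Theorem~\ref{thm:lower} with $n-1$ in place of $n$. One of the two agents with a common view has a wrong output at time $T$.

(3) The agents learn $n$ as in (1), but they keep broadcasting until time $\lfloor3(n-1)/2\rfloor$ if this is later. Each agent then finds a network with $n$ agents in which its view occurs. By Proposition~\ref{prop:equal}, this network has the correct multiset of inputs.

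Since the multiset determines $n$, the lower bound of (1) applies. For $n\geq 3$, Proposition~\ref{prop:equal-lower} shows in the same way that at least $3n/2-3$ rounds are needed. For $n\le2$ this bound is trivial.
\end{proof}

\begin{remark}
For one leader we have $\Lambda(n,1)=2n-1$, so part (1) gives the optimal time found in \cite{DV3}. Part (2) gives stabilization in $2n-3$ rounds, as asked in \cite[Open Problem 2]{V}. This special case can also be deduced from \cite{DV3}, by the argument used for (2).
\end{remark}

\end{document}
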